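\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{Classifying Ancient Affine Normal Flows\\ without Regularity Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\mathcal L\subset\R^{n+1}$ be a smooth convex hypersurface with
positive Gauss curvature $K$. Under the affine normal flow, the
velocity of each point of $\mathcal L$ is its affine normal vector.
Up to reparametrization, this is inward motion with speed
$K^{\frac1{n+2}}$. So wherever the hypersurface is the graph of a
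convex function $u$,
\begin{equation}\label{graph-flow}
\partial_t u=(\det D^2u)^{\frac1{n+2}}.
\end{equation}
The flow commutes with all volume-preserving affine maps.

Chow \cite{chow} showed that a compact hypersurface of this kind
contracts to a point, and Andrews \cite{andrews96} showed that its
shape tends to that of an ellipsoid. Loftin and Tsui \cite{lt}
extended the flow to the boundary of any convex domain, by exhausting
the domain with smooth bounded ones. They then classified the ancient
solutions, which are those existing for all sufficiently negative
times. The purpose of this paper is to give a short and elementary
proof of their theorem.

\begin{thm}\label{main}
An ancient solution of the affine normal flow which encloses no lines
is a shrinking ellipsoid or a translating elliptic paraboloid.
\end{thm}

We use the same notion of solution as \cite{lt}. In particular, we
assume no compactness, smoothness, strict convexity or growth
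condition.

The proof in \cite{lt}, and its reworking in \cite{lt2}, start from
Andrews's estimate $|C|^2\le c_n/t$ for the cubic form of a compact
solution \cite{andrews96}. This is derived from the affine structure
equations and a Simons-type identity. To carry the estimate over to a
general solution, Loftin and Tsui show that the compact
approximations converge in $C^\infty$. That takes Andrews's speed
bound, a Pogorelov-type estimate of Guti\'errez and Huang, barriers
assembled from Calabi's affine sphere, the Evans-Krylov and Schauder
theories, and a study of the support function at the boundary of its
domain. An ancient solution then has $C=0$, and is a quadric by the
theorem of Maschke, Pick and Berwald. We know of no other proof.

We keep the idea of making the cubic form decay, but we use none of
these regularity results. The main point is that the decay produces
the needed convergence by itself. Let $\phi$ be the right side of
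(\ref{graph-flow}), and consider
$$R(x,z)=\phi(x)^{-3}\,D^2u(x)(z-x,z-x).$$
Integrated along a segment, a small bound on the cubic form says that
$R$ is almost symmetric in $x$ and $z$. The error is controlled by
$\int\det D^2u$, which is bounded just by convexity. Now $R$ is a
quadratic polynomial in $z$, and so it is almost a polynomial in $x$.
Thus we only need to take limits in a finite-dimensional space. We
also prove the decay directly from (\ref{graph-flow}), by one
computation at a maximum point, with no structure equations. The only
facts we take from the theory of parabolic equations are the
existence of the smooth compact flow, which is needed to state the
theorem, and the comparison principle.

The cubic form of a plane curve vanishes identically, and so the
argument of \cite{lt} requires $n\ge2$, as is noted in \cite{ivaki}.
Closed curves were treated later by Chen \cite{chen} and Ivaki
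\cite{ivaki}. In order to have Theorem \ref{main} in every dimension,
we add a two-point estimate for curves. It also covers noncompact
curves, a case we have not found in the literature.

Several of our devices come from elsewhere. Proposition \ref{decay}
is Andrews's estimate in a different norm, and that estimate goes
back to the third derivative estimate of Calabi \cite{calabi}. The
frame adapted to the maximum of a cubic form on unit vectors is
usually credited to Ejiri \cite{ejiri}. Bounds on third derivatives
in this norm are known as self-concordance; see Fox \cite{fox} for
their relation to affine spheres. Varying the vector along with the
point in a maximum principle is an idea used by Andrews
\cite{andrews07}. Lemma \ref{polynomial} is a stable version of the
classical fact that Killing tensors on $\R^n$ are polynomial. The
estimate for curves is in the spirit of the two-point arguments of
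Huisken \cite{huisken} and Andrews \cite{andrews12}.

In Sections \ref{flow-sec} and \ref{soliton-sec}, we set up the flow
and apply it to quadrics. The facts there are largely known from
\cite{lt}, and we prove all that we use. Section \ref{cubic-sec}
contains the estimate for the cubic form, and Section \ref{limit-sec}
the passage to the limit. Section \ref{curve-sec} deals with curves,
and is not needed when $n\ge2$. We prove the theorem in Section
\ref{final-sec}.

\medskip
Notation: Throughout, $N=n+2$ and $\gamma=\frac{2n+2}{n+2}$. By
\emph{coordinates} we mean affine coordinates
$(x,x^{n+1})\in\R^n\times\R$ with the standard volume. Subscripts
$i,j,k,l$ denote ordinary partial derivatives, and a subscript $v$
denotes the derivative along a constant vector $v$. The Laplacian
$\Delta$ is that of $\R^n$. Sequences are indexed by $m$, and from
now on $C$ denotes a constant independent of $m$.

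\section{The flow}\label{flow-sec}

A \emph{convex domain} is a nonempty open convex subset of
$\R^{n+1}$. A \emph{smooth body} is a bounded convex domain whose
boundary is smooth with positive Gauss curvature. Every convex domain
is an increasing union of smooth bodies whose closures it contains.

A smooth body $\cJ$ evolves smoothly through smooth bodies $\cJ(t)$
until it contracts to a point in finite time (see
\cite{chow,andrews96}, and \cite{st} for curves). From that time on
we put $\cJ(t)=\emptyset$. The comparison principle says that this
evolution preserves inclusions. Dilations act by
$(\lambda\cJ)(t)=\lambda\,\cJ(\lambda^{-\gamma}t)$.

Following \cite{lt}, we define the flow of a convex domain $\cK$ by
$$\Psi_t\cK=\bigcup_{\cJ\subset\cK}\cJ(t),$$
the union being over smooth bodies. Clearly $\Psi_t\cK\subset\cK$,
and $\Psi_t$ preserves inclusions, commutes with volume-preserving
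affine maps, and agrees with the smooth flow on smooth bodies. An
\emph{ancient solution} is a family of convex domains $\cK(t)$,
$t<0$, such that
$$\cK(t)=\Psi_{t-\tau}\cK(\tau)\qquad\mbox{for }\tau<t<0.$$
The evolving hypersurface is $\mathcal L(t)=\partial\cK(t)$.

\begin{lem}\label{exhaust}
If $\cK$ is the increasing union of smooth bodies $\cJ^m$, then
$\Psi_t\cK=\bigcup_m\cJ^m(t)$. In particular, $\Psi_t\cK$ is open and
convex.
\end{lem}

\begin{proof}
Let $\cJ\subset\cK$ be a smooth body, and take any point of $\cJ(t)$
as the origin. For $\lambda<1$ close to $1$, we have
$0\in\cJ(\lambda^{-\gamma}t)$, and so $0\in(\lambda\cJ)(t)$. Since
$\lambda\cJ$ has compact closure in $\cK$, it lies in some $\cJ^m$.
Thus $0\in\cJ^m(t)$. The other inclusion holds by definition.
\end{proof}

We write $\cJ^m\to\cK$ if each point of $\cK$ is in $\cJ^m$ for all
large $m$, and each point outside $\overline\cK$ is outside $\cJ^m$
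for all large $m$.

\begin{lem}\label{approx}
For any ancient solution $\cK(t)$, there are flows of smooth bodies
$\cJ^m(t)$, starting at time $-m$, such that $\cJ^m(t_m)\to\cK(t)$
whenever $t_m\to t<0$.
\end{lem}

\begin{proof}
Let $\mathcal U=\{(X,t):t<0,\ X\in\cK(t)\}$. By Lemma \ref{exhaust},
the part of $\mathcal U$ with $t>-m$ is an increasing union of open
sets, each swept out by the flow of a smooth body in $\cK(-m)$. So
$\mathcal U$ is open. Choose for $\cJ^m$ one of these flows which
covers the compact set
$$\{P\in\mathcal U:\ |P|\le m-1,\
\mathrm{dist}(P,\partial\mathcal U)\ge1/m\}.$$
Then each point of $\cK(t)$ is in $\cJ^m(t_m)$ for large $m$.

Now suppose $X\in\cJ^m(t_m)\subset\cK(t_m)$ for infinitely many $m$.
Then $X\in\cK(\tau)$ for all $\tau<t$. For $0<\theta<1$, the open set
$\theta X+(1-\theta)\cK(t)$ therefore lies in all these $\cK(\tau)$.
Using a small ball about each of its points as a barrier, with $\tau$
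close to $t$, we see that it lies in $\cK(t)$. Let $\theta\to1$ to
find $X\in\overline{\cK(t)}$.
\end{proof}

A \emph{chart} for $\cK$ consists of coordinates and an open ball
$B\subset\R^n$ such that the convex function
$$u(x)=\inf\{h:(x,h)\in\cK\}$$
is finite near $\overline B$. Each $X\in\partial\cK$ is on the graph
of $u|_B$ in some chart: direct the last axis from $X$ to a point of
$\cK$. If smooth bodies $\cJ^m\to\cK$, then the corresponding
functions $u_m$ tend to $u$ pointwise near $\overline B$. By
convexity \cite[Theorems 10.6 and 10.8]{rock}, for large $m$,
\begin{equation}\label{lipschitz}
|Du_m|\le C\quad\mbox{and}\quad u_m\to u\ \mbox{ uniformly on }
\overline B.
\end{equation}

\section{Soliton solutions}\label{soliton-sec}

\begin{exa}\label{ellipsoid}
The radius of a ball satisfies $dr/dt=-r^{-n/N}$, and so $r^\gamma$
decreases at the rate $\gamma$. Hence an ellipsoid with the volume of
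a ball of radius $r$ shrinks about its center by the factor
$(1-\gamma t/r^\gamma)^{1/\gamma}$.
\end{exa}

\begin{exa}\label{paraboloid}
In suitable coordinates, an elliptic paraboloid bounds the domain
$\mathcal P=\{x^{n+1}>\frac12|x|^2\}$. This is the increasing union
of the ellipsoids $\{|x|^2+(x^{n+1}-m)^2/m<m\}$, for which
$r^\gamma=m$. At time $t$ they are given by
$$|x|^2-2x^{n+1}+(x^{n+1})^2/m<
m\left[(1-\gamma t/m)^{2/\gamma}-1\right].$$
The right side tends to $-2t$. So by Lemma \ref{exhaust},
$\Psi_t\mathcal P=\{x^{n+1}>\frac12|x|^2+t\}$.
\end{exa}

\begin{exa}\label{hyperboloid}
For $\sigma\ge0$, let
$$\cH(\sigma)=\left\{x^{n+1}>\sqrt{|x|^2+r^2}\right\},\qquad
r^\gamma=\gamma\sigma.$$
Thus $\cH(0)$ is a cone, and the other $\cH(\sigma)$ are bounded by
hyperboloids asymptotic to it. The function $u=\sqrt{|x|^2+r^2}$ has
$\det D^2u=r^2u^{-N}$, and so it solves (\ref{graph-flow}) with
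$\sigma>0$ as the time. A compact subset of $\cH(\sigma)$ lies in
$\cH(\sigma+\delta)$ for some $\delta>0$. The comparison principle,
which needs only the inner hypersurface to be compact, and Lemma
\ref{exhaust} now give
\begin{equation}\label{barrier}
\Psi_t\cH(\sigma)\subset\cH(\sigma+t).
\end{equation}
Moreover, $\Psi_t\cH(\sigma)$ is open, convex, and invariant under
the connected Lorentz group. The orbits of this group in $\cH(0)$ are
the hyperboloids $\partial\cH(\sigma')$, whose convex hulls are
$\overline{\cH(\sigma')}$. So $\Psi_t\cH(\sigma)$, if nonempty, is
again one of the $\cH(\sigma')$.
\end{exa}

\begin{cor}\label{moves}
If a convex domain $\cK$ contains no lines, then $\Psi_t\cK\ne\cK$
for $t>0$.
\end{cor}

\begin{proof}
The normals of the supporting hyperplanes of $\cK$ span $\R^{n+1}$,
since $\cK$ is invariant under any translation orthogonal to them
all. So $\cK$ lies in a simplicial cone, and hence in $\cH(0)$ in
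suitable coordinates. If $\Psi_t\cK=\cK$, then (\ref{barrier}) and
induction give $\cK\subset\bigcap_m\cH(mt)=\emptyset$.
\end{proof}

\section{Decay of the cubic form}\label{cubic-sec}

Consider the flow of a smooth body, and write part of its boundary as
the graph of a solution $u$ of (\ref{graph-flow}). Put
$\phi=e^p=(\det D^2u)^{1/N}$. For $v\in\R^n\setminus\{0\}$, define
$$\Phi=e^{p/2}\,\frac{u_{vvv}-3p_vu_{vv}}{u_{vv}^{3/2}}.$$
Up to a constant factor, this is the cubic form evaluated on a unit
vector of the affine metric. We need only its invariance, which is
easy to see directly.

\begin{lem}\label{invariant}
For $t>0$, $\Phi$ depends only on the point $X=(x,u)$ and the
direction of the tangent vector $V=(v,u_v)$, and not on the
coordinates.
\end{lem}

\begin{proof}
Let $T(Y)$ be the time at which the hypersurface passes through a
point $Y$ near $X$. Since $u_t>0$, this function is smooth, and
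$$u\big(x+\sigma v,\,T(X+\sigma V)\big)=u(x,t)+\sigma u_v(x,t).$$
Expand in $\sigma$ and use $u_t=e^p$ to find
$$t-T(X+\sigma V)=e^{-p}\left[\tfrac12u_{vv}\,\sigma^2+
\tfrac16(u_{vvv}-3p_vu_{vv})\,\sigma^3\right]+O(\sigma^4).$$
So $\Phi=-T_{VVV}/(-T_{VV})^{3/2}$, and this expression involves no
coordinates.
\end{proof}

\begin{pro}\label{decay}
For the flow of a smooth body starting at time $0$,
$$|\Phi|\le\sqrt{2N/t}.$$
\end{pro}

\begin{proof}
Since $\Phi$ is odd in $v$, it is enough to bound it above. Fix $t_1$
less than the extinction time. Let $M$ be the maximum of
$\sqrt t\,\Phi$ over all points, tangent directions and times in
$[0,t_1]$. We may assume $M>0$, so that it is attained at a time
$t_0>0$.

Choose coordinates in which the maximum occurs at $x=0$ and $v=e_1$,
with $u=0$, $Du=0$ and $D^2u=I$ there. The shear
$x\mapsto x-x^{n+1}b$ adds $\frac12|x|^2\langle b,x\rangle+O(|x|^4)$
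to $u(\cdot,t_0)$. As $Np_i=\Delta u_i$ at the origin, it adds $b$ to
$Dp$. So we may also assume
$$p=0,\qquad Dp=0\qquad\mbox{at }(0,t_0).$$

Let $\mu=M/\sqrt t$, and consider
$$Z(x,v,t)=u_{vvv}-3p_vu_{vv}-\mu\,e^{-p/2}u_{vv}^{3/2}.$$
Then $Z\le0$ for $t\le t_0$, and $Z=0$ at $P=(0,e_1,t_0)$. We have
$$Z_{v^i}=3u_{vvi}-3p_iu_{vv}-6p_vu_{vi}
-3\mu\,e^{-p/2}u_{vv}^{1/2}u_{vi}.$$
This vanishes at $P$, and so $u_{11i}=\mu\delta_{1i}$ there. After a
rotation fixing $e_1$, the matrix $(u_{1ij})$ is therefore diagonal
at $P$, with entries $\lambda_1=\mu,\lambda_2,\dots,\lambda_n$.
Differentiating again, we find at $P$
\begin{align}
Z_{v^iv^i}&=6\lambda_i-3\mu(1+\delta_{1i}),\label{zvv}\\
Z_{x^iv^i}&=3(u_{11ii}-p_{ii})-3\mu\lambda_i
-\left(6p_{11}+\tfrac32\mu^2\right)\delta_{1i}.\label{zxv}
\end{align}
Since $Z_{v^iv^i}\le0$, we have $\lambda_i\le\mu$ for every $i$.

Put $\Box=N\partial_t-\Delta$, $S_2=\sum\lambda_i^2$ and
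$S_3=\sum\lambda_i^3$. At $P$, the equation $u_t=e^p$ gives
$u_{11t}=p_{11}$ and $u_{111t}=p_{111}$. So by differentiating
$Np=\log\det D^2u$ two and three times in $x^1$,
$$\Box u_{11}=-S_2,\qquad
\Box u_{111}=-3\sum\lambda_iu_{11ii}+2S_3.$$
Differentiating it in $t$ instead gives the identity
$Np_t=e^p\sum u^{ij}(p_{ij}+p_ip_j)$, where $(u^{ij})=(D^2u)^{-1}$.
Thus $\Box p=0$ and $\Box p_1=-\sum\lambda_ip_{ii}$ at $P$. By the
product and chain rules,
$$\Box(p_1u_{11})=-\sum\lambda_ip_{ii}-2\mu p_{11},\qquad
\Box\big(e^{-p/2}u_{11}^{3/2}\big)=-\tfrac32S_2-\tfrac34\mu^2.$$

Collect the fourth-order terms into
$W=3\sum\lambda_i(u_{11ii}-p_{ii})-6\mu p_{11}$. The formulas above,
together with (\ref{zvv}) and (\ref{zxv}), show that at $P$
\begin{align*}
\Box Z&=-W+2S_3+\tfrac32\mu S_2+\tfrac34\mu^3+\frac{N\mu}{2t_0},\\
\sum\lambda_iZ_{x^iv^i}&=W-3\mu S_2-\tfrac32\mu^3,\\
-\tfrac14\sum\lambda_i^2Z_{v^iv^i}&=-\tfrac32S_3+\tfrac34\mu S_2
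+\tfrac34\mu^3.
\end{align*}
The left sides add up to
$NZ_t-\sum(\partial_{x^i}-\frac12\lambda_i\partial_{v^i})^2Z$, which
is nonnegative at the maximum point $P$. Therefore
$$0\le\frac14\sum\lambda_i^2(2\lambda_i-3\mu)+\frac{N\mu}{2t_0}
\le-\frac{\mu^3}4+\frac{N\mu}{2t_0},$$
since $\lambda_i\le\mu=\lambda_1$. So $M^2=t_0\mu^2\le2N$.
\end{proof}

We will use this estimate through the quadratic form
$G=\phi^{-3}D^2u$. Directly from the definitions,
\begin{equation}\label{G-eq}
\partial_v\left[G(v,v)^{-1/2}\right]=-\tfrac12\,\phi\,\Phi,\qquad
\det G=\phi^{2-2n}.
\end{equation}

\section{Passing to the limit}\label{limit-sec}

In this section, $\cJ^m\to\cK$ is a sequence of smooth bodies, and
$\cK$ is a convex domain containing no lines. Time plays no role. We
assume that in at least one chart,
\begin{equation}\label{area}
\liminf_{m\to\infty}\int_B\phi_m>0.
\end{equation}
In the application, $\phi_m$ is the speed, and (\ref{area}) will hold
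because the solution moves.

\begin{lem}\label{good-set}
We have $\|\phi_m\|_{L^N(B)}\le C$. There is a $\delta>0$ such that,
for large $m$, the set
$E_m=\{x\in\overline B:\phi_m\ge\delta,\ \Delta u_m\le1/\delta\}$ has
measure at least $\delta$.
\end{lem}

\begin{proof}
By (\ref{lipschitz}), $\int_B\phi_m^N=|Du_m(B)|\le C$, and the
divergence theorem gives $\int_B\Delta u_m\le C$. By H\"older's
inequality,
$$\int_B\phi_m\le\delta|B|+C\,|\{\phi_m\ge\delta\}|^{1-1/N}.$$
So (\ref{area}) bounds $|\{\phi_m\ge\delta\}|$ below by a positive
constant, the same for all small $\delta$ and large $m$. On the other
hand, $|\{\Delta u_m>1/\delta\}|\le C\delta$.
\end{proof}

The next lemma takes the place of the regularity theory.

\begin{lem}\label{polynomial}
Suppose $|\Phi|\le\epsilon_m$ on $\partial\cJ^m$, with
$\epsilon_m\to0$. Then a subsequence of $G_m$ converges uniformly on
$B$ to a form $G$ whose coefficients are polynomials, and
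$\partial_v[G(v,v)]=0$ for all $v$.
\end{lem}

\begin{proof}
For $x,z\in B$, let $R_m(x,z)=G_m(x)(z-x,z-x)$. Integrate
(\ref{G-eq}) from $x$ to $z\ne x$, with $v=z-x$, to get
$$\left|R_m(x,z)^{-1/2}-R_m(z,x)^{-1/2}\right|\le
\epsilon_m\int_0^1\phi_m\big(x+\theta(z-x)\big)\,d\theta.$$
As a function of $z$, the integrand has $L^N(B)$ norm at most
$\theta^{-n/N}\|\phi_m\|_{L^N(B)}$. This is integrable in $\theta$,
because $n<N$. Hence, uniformly in $x\in B$,
\begin{equation}\label{almost-sym}
\left\|R_m(x,\cdot)^{-1/2}-R_m(\cdot,x)^{-1/2}\right\|_{L^N(B)}
\le C\epsilon_m.
\end{equation}

First we bound $G_m$. For $z\in E_m$ we have $R_m(z,x)\le C$. So for
large $m$ and every $x\in B$, (\ref{almost-sym}) and Chebyshev's
inequality give $0\le R_m(x,\cdot)\le C$ on a subset of $B$ of
measure at least $\delta/2$. Such a bound controls the coefficients
of a polynomial of degree at most two. (Otherwise, normalizing and
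taking a limit would give a nonzero polynomial which vanishes on a
set of measure at least $\delta/2$.) Since $R_m(x,\cdot)$ is a
quadratic polynomial with Hessian $2G_m(x)$, we conclude that
$|G_m|\le C$ on $B$.

Now $R_m$ is bounded, and so (\ref{almost-sym}) implies
\begin{equation}\label{sym}
\|R_m(x,\cdot)-R_m(\cdot,x)\|_{L^N(B)}\le C\epsilon_m.
\end{equation}
Fix $\chi\in C_c^\infty(B)$ with $\int\chi=1$. Integration by parts
and (\ref{sym}) give
$$2G_m(x)=\int_BR_m(x,z)\,D^2\chi(z)\,dz
=\int_BR_m(z,x)\,D^2\chi(z)\,dz+O(\epsilon_m).$$
The last integral is a polynomial in $x$ of degree at most two, with
bounded coefficients. So a subsequence of $G_m$ converges uniformly
to a polynomial $G$. In the limit, (\ref{sym}) says that
$G(x)(v,v)=G(z)(v,v)$ whenever $v$ is parallel to $z-x$.
\end{proof}

The following is the classical theorem of Maschke, Pick and Berwald
(see \cite[Theorem II.4.5]{ns} or \cite{lt2}), in the form we need.

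\begin{lem}\label{berwald}
Let $n\ge2$. Suppose $u$ and $\psi>0$ are smooth on a ball, $D^2u>0$,
and $\partial_v(\psi^3u_{vv})=0$ for all $v$. Then
$\psi=\lambda u+\ell$ for a constant $\lambda$ and an affine function
$\ell$, and the graph of $u$ lies in a quadric.
\end{lem}

\begin{proof}
Polarize $\psi u_{vvv}+3\psi_vu_{vv}=0$ to get
$$\psi u_{ijk}+\psi_iu_{jk}+\psi_ju_{ik}+\psi_ku_{ij}=0.$$
Differentiate in $x^l$, and take the part which is skew in $k,l$:
$$\psi_{il}u_{jk}+\psi_{jl}u_{ik}=\psi_{ik}u_{jl}+\psi_{jk}u_{il}.$$
Contracting with $u^{jk}$ shows that $\psi_{il}=\lambda u_{il}$ for a
function $\lambda$. It follows that
$(\partial_k\lambda)u_{il}=(\partial_l\lambda)u_{ik}$, and
contracting with $u^{il}$ gives $(n-1)\partial_k\lambda=0$. So
$\psi=\lambda u+\ell$ as claimed. Finally,
$$(\lambda u^2+2\ell u)_{vvv}=2(\psi u_{vvv}+3\psi_vu_{vv})=0.$$
Thus $\lambda u^2+2\ell u$ is a polynomial in $x$ of degree at most
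two. Since $\psi>0$, $\lambda$ and $\ell$ do not both vanish.
\end{proof}

\begin{pro}\label{quadric}
Let $n\ge2$, let $\cJ^m\to\cK$ be as above, and suppose
$\sup_{\partial\cJ^m}|\Phi|\to0$. Then $\partial\cK$ is an ellipsoid,
an elliptic paraboloid, or one sheet of a two-sheeted hyperboloid.
\end{pro}

\begin{proof}
Start in a chart satisfying (\ref{area}), and pass to the subsequence
of Lemma \ref{polynomial}. By (\ref{G-eq}), $1/\phi_m$ converges
uniformly to the continuous function $\psi=(\det G)^{1/(2n-2)}\ge0$.
Fatou's lemma and Lemma \ref{good-set} give
\begin{equation}\label{fatou}
\int_B\psi^{-N}<\infty.
\end{equation}
On any ball $B'\subset B$ where $\psi>0$, the Hessians
$D^2u_m=\phi_m^3G_m$ converge locally uniformly to $\psi^{-3}G>0$. So
$D^2u=\psi^{-3}G$ on $B'$. Thus $u$ is real-analytic there, and Lemma
\ref{berwald} applies.

We claim that $\psi>0$ on all of $B$. If not, then since $\psi>0$
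almost everywhere, we can choose $B'$ to have a zero $x_0\in B$ of
$\psi$ on its boundary. On $B'$, the function $\psi=\lambda u+\ell$
is Lipschitz, and so $\psi\le C|x-x_0|$. As $N>n$, this contradicts
(\ref{fatou}).

So the graph of $u|_B$ is analytic, has positive curvature, and lies
in a quadric. Also $u_m\to u$ in $C^2_{\rm loc}(B)$. Near each point
of this graph, the Gauss curvature of $\partial\cJ^m$ is therefore
bounded below by a positive constant. Hence our subsequence satisfies
(\ref{area}) in every chart whose graph meets this one, and we may
repeat the argument there.

Since $\cK$ is not a slab, $\partial\cK$ is connected, and each of
its points is reached in finitely many such steps. So $\partial\cK$
is a connected analytic hypersurface of positive curvature. By
analytic continuation, it lies in a single quadric. The real quadrics
with a point of definite second fundamental form are the ellipsoids,
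elliptic paraboloids and two-sheeted hyperboloids. Being open and
closed in the quadric, $\partial\cK$ is a component of it.
\end{proof}

\section{Plane curves}\label{curve-sec}

Now let $n=1$. Write $[\cdot,\cdot]$ for the determinant, and let
primes denote derivatives in affine arclength along the boundary of a
smooth body. Thus $[X',X'']=1$ and $X'''=-\kappa X'$ for a function
$\kappa$. The affine normal is $X''$, and we parametrize the flow so
that $\partial_tX=X''$. For $X$ on the curve, consider
$$\rho(X,Y)=[X',Y-X].$$
This is an affine function of $Y$, and it is positive on the closed
body except at $Y=X$. It will play the role of $R$. For distinct
points of the curve, put
$$\Theta(X,Y)=\rho(Y,X)^{-1/2}-\rho(X,Y)^{-1/2}.$$

\begin{pro}\label{two-point}
For the flow of a smooth body in $\R^2$ starting at time $0$,
$$|\Theta|\le\sqrt{3/(2t)}.$$
\end{pro}

\begin{proof}
There is a function $\theta$ such that
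$\partial_t(f')=(\partial_tf)'+\theta f'$ for all $f$. Then
$\partial_tX'=(\theta-\kappa)X'$, and
$0=\partial_t[X',X'']=3\theta-2\kappa$. So
$3\,\partial_tX'=-\kappa X'$.

Let $\partial_1$ and $\partial_2$ be the affine arclength derivatives
in $X$ and $Y$, and let $L=3\partial_t-(\partial_1-\partial_2)^2$.
Put
$$a=\rho(X,Y),\quad b=\rho(Y,X),\quad c=[X',Y'],\quad
w=[X'',Y']+[X',Y''].$$
Then $\partial_2a=c$ and $\partial_1b=-c$. Also
\begin{align*}
3\,\partial_ta&=-\kappa(X)a+3[X',Y'']-3,\\
(\partial_1-\partial_2)^2a&=-\kappa(X)a+1-2[X'',Y']+[X',Y''].
\end{align*}
So $La=2w-4$, and by symmetry $Lb=-2w-4$. Expand $[Y',Y-X]$ in the
basis $X',X''$, and then exchange $X$ and $Y$, to find
\begin{equation}\label{plucker}
a\,[X'',Y']=b+c\,\partial_1a,\qquad b\,[X',Y'']=-a+c\,\partial_2b.
\end{equation}

If $X$ and $Y$ are a small affine arclength $h$ apart, then $a$ and
$b$ both equal $\frac12h^2+O(h^4)$, since $[X',X''']=0$. So $\Theta$
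extends continuously by zero to the diagonal. As $\Theta$ is
antisymmetric, it is enough to consider a positive maximum of
$\sqrt t\,\Theta$ over a time interval $[0,t_1]$. At such a point,
$q=\sqrt{b/a}<1$ and $\partial_ib=q^3\partial_ia$ for $i=1,2$. Thus
$\partial_1a=-q^{-3}c$ and $\partial_2b=q^3c$, and (\ref{plucker})
gives
$$w=-(q^{-2}-q^2)-(q^{-1}-q^3)\,c^2/b.$$
By the chain rule,
$$b^{3/2}L\Theta=2(1-q^3)+(1+q^3)w
+\tfrac34(q^{-1}-1)(1+q^3)^2\,c^2/b.$$
Since $(q^{-1}-1)(1+q^3)\le q^{-1}-q^3$, the total coefficient of
$c^2/b$ is negative. Dropping that term, we have
\begin{align*}
b^{3/2}L\Theta&\le2(1-q^3)-(1+q^3)(q^{-2}-q^2)\\
&=-(1-q)\left[(q^{-1}-1)+(q^{-2}-q^2)+q^3+q^4\right]\le-(1-q)^3.
\end{align*}
Now $\Theta=b^{-1/2}(1-q)$, and so $L\Theta\le-\Theta^3$. But
$L\Theta\ge-3\Theta/(2t)$ at the maximum. Hence
$t\Theta^2\le\frac32$.
\end{proof}

\begin{pro}\label{conic}
Let $n=1$, let $\cJ^m\to\cK$ be as in Section \ref{limit-sec}, and
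suppose $\sup|\Theta|\to0$ on $\partial\cJ^m$. Then $\partial\cK$ is
an ellipse, a parabola, a branch of a hyperbola, or the boundary of a
cone.
\end{pro}

\begin{proof}
By Lemma \ref{good-set}, there are points $z_1<z_2<z_3$ of $E_m$ such
that $E_m$ has measure at least $\delta/2$ in each of $[z_1,z_2]$ and
$[z_2,z_3]$. On $E_m$ we have $D^2u_m\ge\delta^3$. So the slope of
the chord of $u_m$ over $[z_2,z_3]$ exceeds $Du_m(z_2)$ by
$$\frac1{z_3-z_2}\int_{z_2}^{z_3}(z_3-z)\,D^2u_m(z)\,dz\ge
\frac{\delta^5}{8|B|},$$
while the chord over $[z_1,z_2]$ has slope at most $Du_m(z_2)$. Along
a subsequence, the three points $Z_i^m=(z_i,u_m(z_i))$ therefore
converge to noncollinear points $Z_i\in\partial\cK$.

At $Z_i^m$, the vector $X'=(1,Du_m)/\phi_m$ is bounded and bounded
away from zero. So we may assume that $\rho_m(Z_i^m,\cdot)$ converges
to a nonconstant affine function $\ell_i$. It is nonnegative on the
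open set $\cK$, and hence positive there.

Let $\beta_i^m$ and $\beta_i$ be the barycentric coordinates with
respect to the $Z_i^m$ and the $Z_i$. Given $X\in\partial\cK$, choose
$X^m\in\partial\cJ^m$ tending to $X$. The hypothesis on $\Theta$
shows that $\rho_m(X^m,Z_i^m)$ has the same limit as
$\rho_m(Z_i^m,X^m)$, namely $\ell_i(X)$. Since $\rho_m$ is affine in
its second variable,
$$0=\rho_m(X^m,X^m)=\sum_{i=1}^3\beta_i^m(X^m)\,\rho_m(X^m,Z_i^m)
\longrightarrow\sum_{i=1}^3\beta_i(X)\,\ell_i(X).$$
The polynomial $\sum\beta_i\ell_i$ is positive inside the triangle
$Z_1Z_2Z_3$, and so it is not zero. Thus $\partial\cK$ lies in a
conic. If the conic is nondegenerate, $\partial\cK$ is a component of
it. Otherwise $\partial\cK$ lies in two lines, and then $\cK$, which
contains no lines, is a cone.
\end{proof}

\section{Proof of the Theorem}\label{final-sec}

We now prove Theorem \ref{main} in the following precise form.

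\begin{thm}
Let $n\ge1$, and let $\cK(t)\subset\R^{n+1}$, $t<0$, be an ancient
solution. Suppose $\cK(t_0)$ contains no lines for some $t_0<0$. Then
in suitable coordinates, either $\cK(t)$ is the ball of radius
$(\gamma(T-t))^{1/\gamma}$ about the origin for a constant $T\ge0$,
or $\cK(t)=\{x^{n+1}>\frac12|x|^2+t\}$.
\end{thm}

\begin{proof}
No $\cK(t)$ contains a line. For $t>t_0$, this holds since
$\cK(t)\subset\cK(t_0)$. If $\cK(t)$ contained a line for some
$t<t_0$, it would be invariant under translations along that line,
and so would $\cK(t_0)$.

Fix $\tau<-1$. By Corollary \ref{moves}, $\cK(\tau+1)$ is a proper
subset of $\cK(\tau)$. Since $\overline{\cK(\tau)}$ is the convex
hull of its boundary \cite[Theorem 18.4]{rock}, some
$X\in\partial\cK(\tau)$ is outside $\overline{\cK(\tau+1)}$. Direct
the last coordinate axis from $X$ to a point of $\cK(\tau+1)$. Then a
small ball $B$ about $x=0$ is a chart for all $\cK(t)$ with
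$\tau\le t\le\tau+1$, and $u(0,\tau+1)>u(0,\tau)$. For the flows
$\cJ^m(t)$ of Lemma \ref{approx}, equations (\ref{graph-flow}) and
(\ref{lipschitz}) give
$$\lim_{m\to\infty}\int_\tau^{\tau+1}\!\!\int_B\phi_m\,dx\,dt
=\int_B\big[u(x,\tau+1)-u(x,\tau)\big]\,dx>0.$$
So there are times $t_m\in[\tau,\tau+1]$ such that the bodies
$\cJ^m(t_m)$ satisfy (\ref{area}). Along a subsequence, $t_m\to t^*$
and $\cJ^m(t_m)\to\cK(t^*)$.

These bodies have been evolving for a time $m+t_m\to\infty$. Apply
Propositions \ref{decay} and \ref{quadric} if $n\ge2$, or
Propositions \ref{two-point} and \ref{conic} if $n=1$. We find that
$\cK(t^*)$ is bounded by an ellipsoid, is bounded by an elliptic
paraboloid, or is one of the $\cH(\sigma)$ in suitable coordinates.
By Section \ref{soliton-sec}, it keeps its type at all later times.
Since $t^*\le\tau+1$ may be taken as negative as we wish, the
solution has a single one of these types for all $t<0$.

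In the third case, Example \ref{hyperboloid} shows that the
asymptotic cone does not depend on time. So in fixed coordinates,
$\cK(\tau)\subset\cH(0)$ for all $\tau$. Then (\ref{barrier}) gives
$\cK(t)\subset\bigcap_{\tau<t}\cH(t-\tau)=\emptyset$, which is
impossible. In the first two cases, Examples \ref{ellipsoid} and
\ref{paraboloid} give the stated formulas.
\end{proof}

\end{document}
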